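\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Sign-changing bubbling for the supercritical Bahri--Coron problem]
{A short construction of sign-changing blowing-up solutions for the
supercritical Bahri--Coron problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

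\maketitle

\noindent{\bf Abstract}: Let $\Omega\subset\R^n$, $n\ge3$, be a smooth bounded
domain with a small hole. A theorem of Musso and Wei asserts that, for small
$\ve>0$, the problem
$$
-\Delta u=|u|^{\frac4{n-2}+\ve}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega
$$
has sign-changing solutions which blow up at two points, with a nodal solution of
the Yamabe equation as profile. We give a short proof. The reduction is done in
the unweighted uniform norm, the derivative of the reduced energy is exactly a
Pohozaev integral, and the min-max needs only the fact that a sphere is not
contractible.

\section{Introduction}

Let $\Omega$ be a smooth bounded domain in $\R^n$, $n\ge3$, and let
$p=\frac{n+2}{n-2}$. We are concerned with blowing-up solutions of
\begin{equation}\label{P}
-\Delta u=|u|^{p-1+\ve}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
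as $\ve\downarrow0$.

For $\ve\ge0$ the answer depends on the domain. Pohozaev \cite{Po} ruled out
nontrivial solutions in strictly star-shaped domains. For $\ve=0$, a positive
solution was found by Coron \cite{Co} when $\Omega$ has a small hole, and by
Bahri and Coron \cite{BC} when $\Omega$ has nontrivial ${\bf Z}_2$-homology. For
small $\ve>0$ and domains with a small hole, del Pino, Felmer and Musso
\cite{dfm} constructed positive solutions which concentrate at two points with
the profile
$$
U(x)=[n(n-2)]^{\frac{n-2}4}(1+|x|^2)^{-\frac{n-2}2}.
$$

Musso and Wei \cite{MW} obtained sign-changing solutions by replacing $U$ with a
nodal solution of the limit equation
\begin{equation}\label{lim}
\Delta Q+|Q|^{p-1}Q=0\ \text{ in }\R^n,
\end{equation}
whose energy is $E(Q)=\frac12\int|\nabla Q|^2-\frac1{p+1}\int|Q|^{p+1}
=\frac1n\int|Q|^{p+1}$. Their profiles come from the work of del Pino, Musso,
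Pacard and Pistoia \cite{dmpp}. For every large integer $k$, that paper provides
a sign-changing classical solution $Q_k\in\mathcal D^{1,2}(\R^n)$ of \eqref{lim}
with the following properties.
\begin{itemize}
\item[(Q1)] $Q_k$ is invariant under the rotation by $2\pi/k$ in the
$(x_1,x_2)$-plane, and $Q_k(x)=|x|^{2-n}Q_k(x/|x|^2)$.
\item[(Q2)] As $k\to\infty$, $Q_k\to U$ locally uniformly outside the unit circle
of that plane, and $E(Q_k)=(k+1)S_n(1+o(1))$, where $S_n=E(U)$.
\end{itemize}
By \cite{mw}, infinitely many of the $Q_k$ are {\it non-degenerate}, in the sense
recalled in Section \ref{cell}. These facts about \eqref{lim} are also the
starting point of \cite{MW}. Apart from them we use only classical results.

\begin{theorem}\label{teo}
Let $\mathcal D$ be a smooth bounded domain in $\R^n$ with $0\in\mathcal D$. There
are $\delta_0=\delta_0(\mathcal D)>0$ and $k_0=k_0(n)$ with the following
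property. Let $0<\delta<\delta_0$, let $\omega\subset\bar B(0,\delta)$ be any
nonempty smooth domain, and let $\Omega=\mathcal D\setminus\bar\omega$. Let
$Q=Q_k$ be non-degenerate, with $k\ge k_0$. Then there is $\ve_k>0$ such that, for
every $\ve\in(0,\ve_k)$, Problem \eqref{P} has a sign-changing solution
$$
u_\ve(x)=\sum_{j=1}^2\la_{j\ve}^{-\frac{n-2}2}
\left[Q\Big(\frac{R_{j\ve}(x-\xi_{j\ve})}{\la_{j\ve}}\Big)
+o(1)\Big(1+\frac{|x-\xi_{j\ve}|}{\la_{j\ve}}\Big)^{2-n}\right]+O(\ve^{\frac12}),
$$
uniformly in $\Omega$ as $\ve\to0$. Here
$\la_{j\ve}=\Lambda_{j\ve}\ve^{\frac1{n-2}}$ and $R_{j\ve}\in SO(n)$. Up to a
subsequence, $\Lambda_{j\ve}\to\Lambda_j\in(0,\infty)$ and
$\xi_{j\ve}\to\xi_j\in\Omega$, with $\xi_1\ne\xi_2$. Moreover
$$
\frac12\int_\Omega|\nabla u_\ve|^2-\frac1{p+1+\ve}\int_\Omega|u_\ve|^{p+1+\ve}
=2E(Q_k)+O(\ve|\log\ve|).
$$
\end{theorem}

This is Theorem 1.1 of \cite{MW}, written so as to agree with the ansatz used
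there. It differs in four respects from the formulas displayed in the arXiv
version of that statement. The powers of $\ve$ are those of \cite[Section 4]{MW},
since the displayed ones would make $u_\ve$ tend to zero uniformly. The error is
additive, since $Q$ has zeros and $u_\ve$ vanishes on $\partial\Omega$. The limit
energy is $2E(Q_k)$, as in \cite[Section 3]{MW}; the value $2(k+1)S_n$ describes
it asymptotically in $k$. Finally, we display the rotations. In \cite{MW} they
are unknowns of the reduced problem, needed for $2n-3$ elements of the kernel,
and their values are left undetermined. We do not prescribe them either.

\medskip
As in \cite{dfm,MW}, we make a finite-dimensional reduction and then use a
min-max. Three observations shorten the argument.

First, after rescaling, the sum of two unprojected bubbles solves the problem up
to a uniform error $O(\ve)$. No bubble is needed to greater accuracy, because
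$\ve$ is the size of a bubble's tail at the boundary. We can therefore work in
the uniform norm, in the same way in all dimensions.

Second, we transport the orthogonality conditions by the same M\"obius maps as
the bubbles. Every derivative of the reduced energy is then {\it equal} to a local
Pohozaev integral, whose limit is found by dominated convergence. We do not
expand the energy of the ansatz, and we do not estimate derivatives of the
remainder.

Third, in suitable coordinates the plain gradient flow of the limit energy cannot
reach $\partial\Omega$, because of an exact formula involving the square of the
Poisson kernel. This replaces the boundary analysis of the Green function, and a
barycenter map replaces the cohomological argument of \cite{dfm,MW}.

\medskip
Several ingredients come from earlier work. The expanded domain, the Green
function part of the limit energy, and the idea of linking with points on spheres
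around the hole are from \cite{dfm}. Barycenters go back to \cite{Co}. The
conformal family, and the use of compactly supported functions dual to the
kernel, are from Duyckaerts, Kenig and Merle \cite{DKM}. Local Pohozaev identities
were used in place of derivatives of the reduced energy by Peng, Wang and Yan
\cite{PWY}. Formula \eqref{had} is a case of Hadamard's variational formula; for
the Robin function see Brezis and Peletier \cite{BP}. The closest recent work is
by Neves, Pistoia and Wang \cite{NPW}, who construct one nodal bubble for the
Brezis--Nirenberg problem. Like them, we use all of $SO(n)$ as a redundant set of
parameters and ask only that the parameter derivatives span the kernel.

\medskip
Section \ref{cell} describes the conformal images of $Q$, and Section \ref{first}
the first approximation. In Section \ref{scheme} we deduce Theorem \ref{teo} from
four propositions, which are proved in Sections \ref{lin}--\ref{mm}.

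\section{The basic cell and its conformal images}\label{cell}

We write $f_\ve(t)=|t|^{p-1+\ve}t$ and $f=f_0$. The fundamental solution of
$-\Delta$ is $\Gamma(x)=b_n|x|^{2-n}$. We identify $\R^2$ with the
$(x_1,x_2)$-plane. By (Q1), the function $Q=Q_k$ satisfies
$|Q|+|\nabla Q|\le C(1+|x|)^{2-n}$, and so $Q=\Gamma*f(Q)$.

Let $L=\Delta+f'(Q)$. Non-degeneracy \cite{mw} means that the kernel of $L$ in
$\mathcal D^{1,2}(\R^n)$ has dimension $3n$ and is spanned by
\begin{equation}\label{ker}
V_0=\tfrac{n-2}2Q+x\cdot\nabla Q,\qquad\partial_lQ,\qquad
x_i\partial_lQ-x_l\partial_iQ,\qquad|x|^2\partial_iQ-2x_iV_0,
\end{equation}
where $i=1,2$ and $l=1,\dots,n$. Take a basis $V_0,\dots,V_{3n-1}$ of $\ker L$, and
functions $Z_\alpha\in C_c^\infty(\R^n\setminus\{0\})$ with
$\int Z_\alpha V_\beta=\delta_{\alpha\beta}$.

Let $M=\int|Q|^{p+1}$ and $\kappa=M/(p+1)$. For $a\in\R^2$ with $Q(a)>0$ we define
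the smooth function
$$
h(a)=-\log Q(a)-\frac{n-2}M\int_{\R^n}|Q(z)|^{p+1}\log|z-a|\,dz .
$$
The integral term does not appear in the reduced energy of \cite{MW}. It is
harmless for large $k$, by the next lemma, which fixes $k_0$.

\begin{lemma}\label{hess}
If $k$ is large, then $Q(0)>0$ and $h$ has a non-degenerate local minimum at $0$.
\end{lemma}

\begin{proof}
By (Q2) and elliptic estimates, $Q_k\to U$ in $C^2$ near $0$. By the rotational
symmetry, $\nabla h(0)=0$ and $D^2h(0)$ is a multiple of the identity. With
$z'=(z_3,\dots,z_n)$, its trace is
$$
\Delta_ah(0)=-\Delta_a\log Q_k(0)-\frac{n-2}M\int|Q_k|^{p+1}\frac{2|z'|^2}{|z|^4}\,dz .
$$
The first term tends to $2(n-2)$. The factor $|z'|^2|z|^{-4}$ is as small as we
wish on a thin neighborhood of the unit circle. Outside this neighborhood
$|Q_k|\le2U$ for large $k$, by (Q1) and (Q2), and $|z|^{-2}U^{p+1}$ is integrable.
Since $M\to\infty$, the second term tends to zero.
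\end{proof}

From now on $Q$ is fixed. Let
$A=(m,\zeta,a,R)\in(0,\infty)\times\R^n\times\R^2\times SO(n)$, with $a$ small.
Define $\Lambda>0$ by $\Lambda^{\frac{n-2}2}Q(a)=b_nm$, and set
$$
g_A(z)=\zeta+\Lambda R^{-1}\frac{z-a}{|z-a|^2},\qquad
\cJ_A=|\det Dg_A|=\frac{\Lambda^n}{|z-a|^{2n}},\qquad
T_Av=\cJ_A^{\frac1{p+1}}\,v\circ g_A .
$$
Thus $T_A$ is a Kelvin transform composed with similarities, and
$\Delta T_Av=\cJ_A^{\frac p{p+1}}(\Delta v)\circ g_A$. Our bubbles are the solutions
$Q_A=T_A^{-1}Q$ of \eqref{lim}. Explicitly, with $\eta=y-\zeta$,
$$
Q_A(y)=\Lambda^{\frac{n-2}2}|\eta|^{2-n}\,Q\Big(a+\Lambda\frac{R\eta}{|\eta|^2}\Big),
$$
and the singularity at $\eta=0$ is removable. By (Q1) and the bounds on $Q$ and
$\nabla Q$, for $(m,a)$ in compact sets we have
\begin{equation}\label{QA}
|Q_A|\le C(1+|\eta|)^{2-n},\qquad
\big|Q_A-\Lambda^{-\frac{n-2}2}Q(R\eta/\Lambda)\big|\le C|a|(1+|\eta|)^{2-n}.
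\end{equation}
We define $Z_{\alpha,A}$ by $\cJ_A^{\frac p{p+1}}Z_{\alpha,A}\circ g_A=Z_\alpha$. For
small $a$ it is smooth and supported in $\{|\eta|\le C\}$, and
\begin{equation}\label{ZA}
\int Z_{\alpha,A}\,v\,dy=\int Z_\alpha\,T_Av\,dz .
\end{equation}

Now let $A$ move along a curve, and denote by a dot the derivative along it. The
velocity field $X=\dot g_A\circ g_A^{-1}$ is
\begin{equation}\label{X}
X(y)=\dot\zeta+\big(\dot\Lambda/\Lambda-R^{-1}\dot R\big)\eta+2(b\cdot\eta)\eta-|\eta|^2b,
\qquad b=\Lambda^{-1}R^{-1}\dot a .
\end{equation}
Since $(\log\cJ_A)^{\textstyle\cdot}=(\dv X)\circ g_A$, we have
\begin{equation}\label{DX}
(T_Av)^{\textstyle\cdot}=T_A(\dot v+D_Xv),\qquad\text{where}\quad
D_Xv=X\cdot\nabla v+\frac{\dv X}{p+1}\,v .
\end{equation}
In particular $\dot Q_A=-D_XQ_A$.

\begin{lemma}\label{ids}
We have $\int f(Q_A)=m$ and
\begin{equation}\label{mom}
\frac1{p+1}\int f(Q_A)\dv X=\dot m,\qquad
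\frac1{(p+1)^2}\int|Q_A|^{p+1}\dv X=\kappa\big(\log m+h(a)\big)^{\textstyle\cdot}.
\end{equation}
Furthermore, if $\rho$ is bounded and compactly supported, then
\begin{equation}\label{poh}
\int\rho\,D_X(\Gamma*\rho)=0 .
\end{equation}
\end{lemma}

\begin{proof}
From $Q=\Gamma*f(Q)$ and the definitions of $\Lambda$ and $h$ we get
$$
\int f(Q)\cJ_A^{\frac1{p+1}}dz=m,\qquad
\int|Q|^{p+1}\log\cJ_A\,dz=(p+1)^2\kappa\big(\log(b_nm)+h(a)\big).
$$
The substitution $y=g_A(z)$ turns the first identity into $\int f(Q_A)=m$.
Differentiating both identities and making the same substitution gives
\eqref{mom}. Next, each term of \eqref{X} satisfies
$$
(X(y)-X(y'))\cdot(y-y')=\tfrac1{2n}\big(\dv X(y)+\dv X(y')\big)|y-y'|^2 .
$$
As $\frac1{p+1}=\frac{n-2}{2n}$, this says that the kernel
$X(y)\cdot\nabla\Gamma(y-y')+\frac1{p+1}\dv X(y)\,\Gamma(y-y')$ is antisymmetric in
$(y,y')$. Hence \eqref{poh} holds.
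\end{proof}

\begin{lemma}\label{disc}
There is a closed disc $\B\subset\R^2$, centered at $0$ and disjoint from the
supports of the $Z_\alpha$, such that for $a\in\B$:
\begin{itemize}
\item[(i)] $Q(a)>0$, and $a\cdot\nabla h(a)>0$ unless $a=0$;
\item[(ii)] the linear map $\dot A\mapsto\big(\int Z_{\alpha,A}D_XQ_A\big)_\alpha$
is onto $\R^{3n}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{hess}. The map in (ii) is
$\dot A\mapsto-(\int Z_\alpha T_A\dot Q_A)_\alpha$. Its rank depends only on $a$,
because a change of $m,\zeta,R$ amounts to a similarity in $y$. Since surjectivity
is an open condition, we may take $a=0$, $\Lambda=1$, $\zeta=0$ and $R=\rm Id$. Then
$Q_A=Q$. The derivatives of $Q_A$ in $\Lambda,\zeta,R$ give the first three
families in \eqref{ker}, and the derivative in $a_i$ is
$|y|^{2-n}(\partial_iQ)(y/|y|^2)=|y|^2\partial_iQ-2y_iV_0$. So the functions
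$\dot Q_A$ span $\ker L$. Finally, $T_A$ is now the Kelvin transform, which maps
$\ker L$ onto itself by (Q1).
\end{proof}

\section{First approximation and the limit energy}\label{first}

Let $G(x,y)=\Gamma(x-y)-H(x,y)$ be the Green function of $-\Delta$ in $\Omega$. Our
parameter space is
$$
\cP=\big\{A=(m_j,\xi_j,a_j,R_j)_{j=1,2}\ :\ m_j>0,\ \xi_j\in\Omega,\
\xi_1\ne\xi_2,\ a_j\in\B,\ R_j\in SO(n)\big\}.
$$
With $H_{ij}=H(\xi_i,\xi_j)$ and $G_{12}=G(\xi_1,\xi_2)$, the limit energy is
$$
\Psi=\Phi+\kappa\sum_{j=1}^2\big(\log m_j+h(a_j)\big),\qquad
\Phi=\tfrac12H_{11}m_1^2+\tfrac12H_{22}m_2^2-G_{12}m_1m_2 .
$$
Until the end of Section \ref{nonlin}, $A$ ranges over a neighborhood of an
arbitrary fixed compact set $\cK\subset\cP$, and all estimates are uniform in $A$.

Put $\mu=\ve^{\frac1{n-2}}$ and $\Omega_\ve=\mu^{-1}\Omega$. The function
\begin{equation}\label{scale}
u(x)=\mu^{-\frac2{p-1+\ve}}v(x/\mu)=\big(1+O(\ve|\log\ve|)\big)\ve^{-\frac12}v(x/\mu)
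\end{equation}
solves \eqref{P} if and only if $v=\cG f_\ve(v)$. Here $\cG$ is the Green operator
of $\Omega_\ve$, whose kernel is $\ve G(\mu y,\mu y')$.

Let $\zeta_j=\xi_j/\mu$. We write $W_j$ and $Z_{\alpha j}$ for the functions $Q_A$
and $Z_{\alpha,A}$ with parameters $(m_j,\zeta_j,a_j,R_j)$. The first approximation
is $W=W_1+W_2$. We also set
$$
r(y)=1+\min_j|y-\zeta_j|,\qquad
\Omega^j_\ve=\{y\in\Omega_\ve:\ r(y)=1+|y-\zeta_j|\}.
$$
The standard bound $\Gamma*(1+|y|)^{-5/2}\le C(1+|y|)^{-1/2}$, valid for all
$n\ge3$, gives
\begin{equation}\label{pot}
\cG(r^{-3})\le Cr^{-1/2}.
\end{equation}

\begin{lemma}\label{pt}
Fix $K\ge0$ and assume $\|v-W\|_\infty\le K\ve$. Then in $\Omega_\ve^j$, as $\ve\to0$,
\begin{gather*}
|v-W_j|\le C\ve,\qquad|v|\le Cr^{2-n},\qquad|f_\ve(v)-f(W_j)|\le C\ve r^{-4},\\
|f_\ve'(v)|\le Cr^{-4},\qquad|f_\ve'(v)-f'(W_j)|\le o(1)\,r^{-3}.
\end{gather*}
\end{lemma}

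\begin{proof}
In $\Omega_\ve^j$ the other bubble is $O(\ve)$, by \eqref{QA}. Since $r\le C/\mu$ in
$\Omega_\ve$, we have $\ve\le Cr^{2-n}$. This proves the first two bounds. The next
two follow because $|f_\ve(t)-f(t)|\le C\ve|t|^{p-1}$ and
$|f'_\ve(t)|\le C|t|^{p-1}$ for bounded $t$. The last difference is $O(r^{-4})$ and
tends to zero uniformly, so it is $o(1)r^{-3}$.
\end{proof}

\section{Scheme of the proof}\label{scheme}

We first solve, for $(v,c)\in C(\bar\Omega_\ve)\times\R^{6n}$, the projected problem
\begin{equation}\label{proj}
v=\cG\Big(f_\ve(v)+\sum_{\alpha,j}c_{\alpha j}Z_{\alpha j}\Big),\qquad
\int Z_{\alpha j}(v-W_j)=0\quad\text{for all }\alpha,j .
\end{equation}
Write it as $\cF(v,c)=0$, where $\cF$ is the difference of the two sides. Then
$\cF$ maps $C(\bar\Omega_\ve)\times\R^{6n}$, with the norm $\|v\|_\infty+|c|$, into
itself. Its derivative at $(W,0)$ is
$$
\cL(\psi,c)=\Big(\psi-\cG\Big(f_\ve'(W)\psi+\sum_{\alpha,j}c_{\alpha j}Z_{\alpha j}\Big),\
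\Big(\int Z_{\alpha j}\psi\Big)_{\alpha,j}\Big).
$$

\begin{proposition}\label{plin}
For small $\ve$, the operator $\cL$ is invertible and $\|\cL^{-1}\|\le C$.
\end{proposition}

\begin{proposition}\label{pnon}
For small $\ve$, Problem \eqref{proj} has a solution $(v_A,c_A)$, of class $C^1$ in
$A$, with $\|v_A-W\|_\infty+|c_A|\le C\ve$.
\end{proposition}

The reduced energy is
$$
I_\ve(A)=\frac12\int_{\Omega_\ve}|\nabla v_A|^2-\frac1q\int_{\Omega_\ve}|v_A|^q,
\qquad q=p+1+\ve .
$$

\begin{proposition}\label{pred}
For small $\ve$, the function $I_\ve$ is $C^1$, and $c_A=0$ at its critical points.
Moreover $\ve^{-1}\nabla I_\ve\to\nabla\Psi$ uniformly on $\cK$ as $\ve\to0$.
\end{proposition}

The hole is used only in the last step.

\begin{proposition}\label{pmm}
Let $\Omega$ be as in Theorem \ref{teo}, with
$\delta_0=\dist(0,\partial\mathcal D)/900$. There is a compact set $\cK\subset\cP$
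such that every $C^1$ function $I$ defined near $\cK$, with
$\sup_\cK|\nabla I-\nabla\Psi|$ small enough, has a critical point in $\cK$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{teo}]
Take $\cK$ from Proposition \ref{pmm}. By Proposition \ref{pred}, for every small
$\ve$ the function $I_\ve$ has a critical point $A\in\cK$, and $v=v_A$ gives a
solution $u_\ve$ of \eqref{P} through \eqref{scale}. At this point
$\nabla\Psi(A)=o(1)$. In particular $\nabla h(a_j)\to0$, so $a_j\to0$ by Lemma
\ref{disc}(i). The expansion of $u_\ve$ now follows from $v=W+O(\ve)$, \eqref{QA}
and \eqref{scale}. It shows that $u_\ve$ changes sign, because $Q$ does. The
parameters converge along subsequences because $\cK$ is compact.

By Lemma \ref{pt}, $|v|^q=f_\ve(v)v=|W_j|^{p+1}+O(\ve r^{-n-2})$ in $\Omega_\ve^j$.
The integral of $|W_j|^{p+1}$ outside $\Omega_\ve^j$ is $O(\mu^n)$. Hence
$\int|v|^q=2M+O(\ve)$, and the energy of $u_\ve$ equals
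$$
\Big(\frac12-\frac1q\Big)\mu^{n-\frac{2q}{q-2}}\int_{\Omega_\ve}|v|^q
=\frac{2M}n+O(\ve|\log\ve|).
$$
Since $E(Q)=M/n$, the proof is complete.
\end{proof}

\section{The linear problem: proof of Proposition \ref{plin}}\label{lin}

The operator $\cL$ is a compact perturbation of the identity, so it suffices to
bound it from below. Suppose that, along a sequence $\ve\to0$, we have
$\|\psi\|_\infty+|c|=1$ and $\cL(\psi,c)\to0$. We may assume that $A$ and $c$
converge. Let
$$
\tilde\psi=\cG\Big(f_\ve'(W)\psi+\sum c_{\alpha j}Z_{\alpha j}\Big).
$$
Then $\|\psi-\tilde\psi\|_\infty\to0$. By Lemma \ref{pt} and \eqref{pot},
\begin{equation}\label{dec}
|\Delta\tilde\psi|\le C,\qquad|\tilde\psi|\le Cr^{-1/2}.
\end{equation}
Fix $j$. By elliptic estimates, a subsequence of $\tilde\psi(\zeta_j+\cdot)$
converges locally uniformly in $\R^n$ to a function $\bar\psi$. Let $(m,a,R)$ be the
limit of $(m_j,a_j,R_j)$, let $\bar c_\alpha$ be that of $c_{\alpha j}$, and put
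$w=T_{(m,0,a,R)}\bar\psi$. Passing to the limit in the equation and using
\eqref{ZA}, we find
$$
-Lw=\sum_\alpha\bar c_\alpha Z_\alpha\ \text{ in }\R^n\setminus\{a\},\qquad
\int Z_\alpha w=0\ \text{ for all }\alpha .
$$
By \eqref{dec}, $|w|\le C|z-a|^{2-n}\min\{1,|z-a|^{1/2}\}$. Thus the singularity at
$a$ is weaker than that of $\Gamma$ and is removable, and $w=O(|z|^{2-n})$ at
infinity. Hence $w\in\mathcal D^{1,2}(\R^n)$. Testing the equation with $V_\beta$
gives $\bar c_\beta=0$. So $w\in\ker L$, and the orthogonality conditions force
$w=0$.

We have shown that $c\to0$, and that $\tilde\psi\to0$ uniformly wherever $r$ is
bounded. With \eqref{dec} this gives $\|\psi\|_\infty+|c|\to0$, a contradiction.
\qed

\section{The non-linear problem: proof of Propositions \ref{pnon} and \ref{pred}}
\label{nonlin}

\begin{proof}[Proof of Proposition \ref{pnon}]
The function $W-\cG(f(W_1)+f(W_2))$ is harmonic with boundary values $O(\ve)$, so
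it is $O(\ve)$. By Lemma \ref{pt}, and since $\ve^p\le C\ve r^{-4}$, we have
$|f_\ve(W)-f(W_1)-f(W_2)|\le C\ve r^{-4}$. Also $\int Z_{\alpha j}(W-W_j)=O(\ve)$.
Therefore \eqref{pot} and Proposition \ref{plin} give
$\|\cL^{-1}\cF(W,0)\|\le C_0\ve$.

On the closed ball of radius $4C_0\ve$ about $(W,0)$, Lemma \ref{pt} gives
$|f_\ve'(v)-f_\ve'(W)|\le o(1)r^{-3}$, so $\|D\cF-\cL\|=o(1)$ by \eqref{pot}. For
small $\ve$, the map ${\rm Id}-\cL^{-1}\cF$ is thus a $\frac12$-contraction of this
ball into itself. Its fixed point is the only zero of $\cF$ in the ball, and lies
within $2C_0\ve$ of the center. By \eqref{ZA}, $\int Z_{\alpha j}W_j$ is constant, so
$\cF$ is $C^1$ in $(A,v,c)$. Since $D\cF$ is invertible and $W$ is continuous in
$A$, the implicit function theorem shows that the solution is $C^1$ in $A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pred}]
Write $v=v_A$, $c=c_A$ and $\rho=-\Delta v=f_\ve(v)+\sum c_{\alpha j}Z_{\alpha j}$. The
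map $A\mapsto\rho\in C(\bar\Omega_\ve)$ is $C^1$. Hence so are
$A\mapsto v\in C^1(\bar\Omega_\ve)$ and $I_\ve$.

\medskip\noindent
{\it Step 1: an exact formula.} Let $A$ move along a curve. Let $X_j$ be the field
\eqref{X} of the $j$-th bubble, and $D_j=D_{X_j}$. By \eqref{ZA}, the constraints
in \eqref{proj} say that $\int Z_\alpha T_{(m_j,\zeta_j,a_j,R_j)}v$ is constant.
Differentiating and using \eqref{DX}, we get $\int Z_{\alpha j}(\dot v+D_jv)=0$.
Therefore
\begin{equation}\label{exact}
\dot I_\ve=\sum_{\alpha,j}c_{\alpha j}\int Z_{\alpha j}\dot v
=-\sum_{\alpha,j}c_{\alpha j}\int Z_{\alpha j}D_jv .
\end{equation}

Suppose that $c\ne0$. By Lemma \ref{disc}(ii) we can choose uniformly bounded
velocities $(\dot m_j,\dot\zeta_j,\dot a_j,\dot R_j)$ with
$\int Z_{\alpha j}D_jW_j=c_{\alpha j}/|c|$ for all $\alpha,j$. An integration by parts
gives $\int Z_{\alpha j}D_j(v-W_j)=O(\ve)$. Then $\dot I_\ve=-|c|(1+O(\ve))\ne0$. So
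$c=0$ at critical points.

\medskip
Now let the velocities $(\dot m_j,\dot\xi_j,\dot a_j,\dot R_j)$ be bounded. We must
show that $\dot I_\ve=\ve\dot\Psi+o(\ve)$, and it is enough to do so along sequences
for which $A$ and $\dot A$ converge. Fix $d>0$ such that the balls $B(\xi_j,2d)$ are
disjoint and contained in $\Omega$, and let $B_j=B(\zeta_j,d/\mu)$. Since $B_j$
contains the support of $Z_{\alpha j}$, formula \eqref{exact} reads
\begin{equation}\label{split}
\dot I_\ve=\sum_j\int_{B_j}f_\ve(v)D_jv-\sum_j\int_{B_j}\rho\,D_jv .
\end{equation}
By Lemma \ref{pt}, $|\rho|\le Cr^{-n-2}$ in $\Omega_\ve$. By that lemma and \eqref{X},
in $B_j$ we have
\begin{equation}\label{dom}
|\rho-f(W_j)|\le C\ve,\qquad|\dv X_j|\le Cr,\qquad
|\mu X_j-\dot\xi_j|\le C\mu r^2\le Cr .
\end{equation}
These bounds justify dominated convergence below, after translating $\zeta_j$ to
the origin.

\medskip\noindent
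{\it Step 2: the first sum.} With $\nu$ the outer normal, the divergence theorem
gives
$$
\int_{B_j}f_\ve(v)D_jv=\frac1q\int_{\partial B_j}|v|^qX_j\cdot\nu
+\frac\ve{(p+1)q}\int_{B_j}|v|^q\dv X_j .
$$
On $\partial B_j$ we have $|v|^q\le C\mu^{2n}$ and $|X_j|\le C\mu^{-2}$, so the boundary
term is $O(\mu^{n-1})=o(\ve)$. By dominated convergence and \eqref{mom},
\begin{equation}\label{s2}
\int_{B_j}f_\ve(v)D_jv=\ve\kappa\big(\log m_j+h(a_j)\big)^{\textstyle\cdot}+o(\ve).
\end{equation}

\noindent
{\it Step 3: the second sum.} Let $\{i,j\}=\{1,2\}$. In $B_j$ we write
$v(y)=\Gamma*(1_{B_j}\rho)(y)+\ve w_j(\mu y)$, where
$$
w_j(x)=-\int_{B_j}H(x,\mu y)\rho(y)\,dy+\int_{\Omega_\ve\setminus B_j}G(x,\mu y)\rho(y)\,dy .
$$
Outside $B_1\cup B_2$ we have $|\rho|\le C\mu^{n+2}$, so this region contributes
$O(\mu^2)$ to $w_j$ in $C^1(\bar B(\xi_j,d))$. On $B_j$ and $B_i$ the kernels are
smooth. Since $\int f(W_l)=m_l$ for $l=1,2$, dominated convergence gives
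$$
w_j=\bar w_j+o(1)\ \text{ in }C^1(\bar B(\xi_j,d)),\qquad
\bar w_j=-m_jH(\cdot,\xi_j)+m_iG(\cdot,\xi_i).
$$
By \eqref{poh}, the Newtonian part of $v$ contributes nothing to \eqref{split}.
Using \eqref{dom} and \eqref{mom}, we obtain
\begin{align*}
\frac1\ve\int_{B_j}\rho\,D_jv
&=\int_{B_j}\rho\Big[\mu X_j\cdot(\nabla w_j)(\mu y)+\frac{\dv X_j}{p+1}\,w_j(\mu y)\Big]dy\\
&=m_j\dot\xi_j\cdot\nabla\bar w_j(\xi_j)+\dot m_j\bar w_j(\xi_j)+o(1).
\end{align*}
By the symmetry of $G$ and $H$, the sum of these two expressions is
$-\dot\Phi+o(1)$. Together with \eqref{split} and \eqref{s2}, this proves
$\dot I_\ve=\ve\dot\Psi+o(\ve)$.
\end{proof}

\section{The min-max: proof of Proposition \ref{pmm}}\label{mm}

Put $s_j=\log m_j$. We give $\cP$ the product metric which is Euclidean in the
variables
$$
s_1,\quad s_2,\quad\xi_1,\quad\xi_2-\xi_1,\quad a_1,\quad a_2,
$$
and is the usual one on each copy of $SO(n)$. The point of this choice is that
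the $\xi_1$-component of $\nabla\Psi$ is
$$
Y=(\nabla_{\xi_1}+\nabla_{\xi_2})\Psi,
$$
which does not involve the singular term $\Gamma(\xi_1-\xi_2)$. Near
$\partial\Omega$ we extend the outer normal by
$\nu=-\nabla\dist(\cdot,\partial\Omega)$. Recall that $H>0$, that $H(x,x)$ is bounded
away from zero, and that $H(x,x)\to\infty$ as $x\to\partial\Omega$.

\begin{lemma}\label{esc}
Consider a sequence in $\cP$ with no convergent subsequence, along which $\Psi$ is
bounded and $\xi_j\to\bar\xi_j\in\bar\Omega$. Assume either that $s=(s_1,s_2)$ is
bounded, or that $\nabla_s\Psi\to0$. Then $\bar\xi_1=\bar\xi_2\in\partial\Omega$ and
$\nu(\xi_1)\cdot Y\to+\infty$.
\end{lemma}

\begin{proof}
Since $(\partial_{s_1}+\partial_{s_2})\Psi=2\Phi+2\kappa$, under either assumption both
$\Phi$ and $s_1+s_2$ are bounded.

If $\bar\xi_1\ne\bar\xi_2$, then $G_{12}$ is bounded, and so is each $H_{jj}m_j^2$.
Hence the $m_j$ are bounded above, and then also below. So the $H_{jj}$ are
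bounded, and a subsequence converges in $\cP$. This is excluded.

If $\bar\xi_1=\bar\xi_2\in\Omega$, then the $H_{jj}$ are bounded and
$G_{12}m_1m_2\to\infty$. As $\Phi$ is bounded, $s$ cannot be bounded. Thus
$\partial_{s_j}\Psi=H_{jj}m_j^2-G_{12}m_1m_2+\kappa\to0$ for both $j$. This gives
$m_1,m_2\to\infty$, which is also excluded.

Therefore $\bar\xi_1=\bar\xi_2=x_0\in\partial\Omega$. Let
$P(x,z)=-\partial_{\nu_z}G(z,x)\ge0$ be the Poisson kernel. The function
$(\nabla_x+\nabla_y)H(x,y)=-(\nabla_x+\nabla_y)G(x,y)$ is harmonic in $x$, and equals
$P(y,z)\nu(z)$ at $x=z\in\partial\Omega$. Hence
\begin{equation}\label{had}
(\nabla_x+\nabla_y)H(x,y)=\int_{\partial\Omega}P(x,z)P(y,z)\nu(z)\,dS_z .
\end{equation}
Since $\Phi=\frac12\sum_{i,j}H_{ij}m_im_j-m_1m_2\Gamma(\xi_1-\xi_2)$, it follows that
$$
Y=\frac{(m_1+m_2)^2}2\int_{\partial\Omega}\pi^2\nu\,dS,\qquad
\pi=\frac{m_1P(\xi_1,\cdot)+m_2P(\xi_2,\cdot)}{m_1+m_2}.
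$$
Let $N$ be a small neighborhood of $x_0$ in $\partial\Omega$. The function $\pi$ has
integral $1$ and tends to zero uniformly outside $N$. On $N$ we eventually have
$\nu(\xi_1)\cdot\nu\ge\frac12$. By the Cauchy--Schwarz inequality,
$$
\nu(\xi_1)\cdot\int_{\partial\Omega}\pi^2\nu\,dS\ge\frac12\int_N\pi^2dS-o(1)
\ge\frac1{2|N|}-o(1).
$$
Here $|N|$ is arbitrarily small, and $(m_1+m_2)^2\ge4m_1m_2$ is bounded away from
zero. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pmm}]
For $t>0$ we write $\Gamma(t)=b_nt^{2-n}$.

\medskip\noindent
{\it Step 1: linking.} Let $\sigma=\dist(0,\partial\mathcal D)/30$, so that
$\delta<\sigma/30$, and let $\sigma\le|x|,|y|\le2\sigma$. The harmonic function
$H(\cdot,y)\le\Gamma(\cdot-y)$ is at most $\Gamma(15\sigma)$ on $\partial\mathcal D$ and
at most $\Gamma(\sigma/2)$ on $\partial B(0,\delta)$. By the maximum principle,
$$
H(x,y)\le\Gamma(15\sigma)+\Gamma(\sigma/2)(\delta/|x|)^{n-2}\le2\Gamma(15\sigma)
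\le\tfrac25\Gamma(3\sigma).
$$
Fix a unit vector $\theta_0$. For $(\theta,t)\in S^{n-1}\times\R$, let
$\gamma(\theta,t)\in\cP$ be the point
$$
s_1=s_2=t,\qquad\xi_1=2\sigma\theta_0,\qquad\xi_2=\sigma\theta,\qquad a_j=0,\qquad
R_j={\rm Id}.
$$
There $|\xi_1-\xi_2|\le3\sigma$, so
$\Psi\le-\frac15\Gamma(3\sigma)e^{2t}+2\kappa t+2\kappa h(0)$. This tends to $-\infty$
as $t\to\pm\infty$.

Define the barycenter $\beta:\cP\to\R^n$ by
$$
\beta=(1-\tau)\xi_1+\tau\xi_2,\qquad\tau=\min\{1,\max\{0,s_1+s_2\}\},
$$
and fix $x_*\in\omega$. If $\beta=x_*$, then $0<s_1+s_2<1$ and
$|\xi_1-\xi_2|\ge\dist(x_*,\Omega)>0$. So there is a number $\ell$ such that
\begin{equation}\label{low}
\Psi\ge\ell+2\quad\text{on }\{\beta=x_*\}.
\end{equation}
Choose $t_0\ge1$ with $\Psi(\gamma(\theta,\pm t_0))\le\ell-1$ for all $\theta$. Let
$\Sigma=S^{n-1}\times[-t_0,t_0]$ and $\ell'=2+\max_\Sigma\Psi\circ\gamma$.

By Lemma \ref{esc}, every sequence with $\Psi$ bounded and $\nabla\Psi\to0$ has a
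convergent subsequence. Hence, for a small $\eta_0\in(0,1)$, the set
$$
\cN=\{\ell\le\Psi\le\ell',\ |\nabla\Psi|\le2\eta_0\}
$$
is compact. By Lemma \ref{disc}(i) we may also assume that
$\kappa\,a\cdot\nabla h(a)>\eta_0|a|$ on $\partial\B$.

Let $F=\Psi+\Theta$, where $\Theta$ is smooth and compactly supported in $\cP$, with
$|\Theta|\le\eta_0$ and $|\nabla\Theta|\le\eta_0$. In the next two steps we show that
$F$ has a critical point in $\cN$.

\medskip\noindent
{\it Step 2: the flow is global.} Consider the flow $\varphi_T$ of
$$
\dot A=-(F-\ell)_+\nabla F .
$$
Points with $F\le\ell$ are fixed. On the other orbits $F$ is nonincreasing and stays
above $\ell$. The field points inwards where $a_j\in\partial\B$, so orbits do not
leave $\cP$ there.

Suppose that an orbit has a finite maximal time. Since
$|\dot A|^2=-\frac12\big((F-\ell)^2\big)^{\textstyle\cdot}$, it has finite length. So all
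its coordinates converge, to a limit which is not in $\cP$. Close to the maximal
time $\Theta$ vanishes near the orbit, and Lemma \ref{esc} gives
$\dist(\xi_1,\partial\Omega)\to0$ together with
$$
\big(\dist(\xi_1,\partial\Omega)\big)^{\textstyle\cdot}=(F-\ell)\,\nu(\xi_1)\cdot Y>0 .
$$
This is impossible. Thus $\varphi_T$ is defined for all $T\ge0$.

\medskip\noindent
{\it Step 3: a critical point.} The flow fixes the points $\gamma(\theta,\pm t_0)$. For
each $T$, the map $\beta\circ\varphi_T\circ\gamma:\Sigma\to\R^n$ is therefore a homotopy
between a constant and $\theta\mapsto\sigma\theta$. Since $|x_*|<\sigma$, it takes the
value $x_*$. By \eqref{low}, the compact sets
$\{F\circ\varphi_T\circ\gamma\ge\ell+1\}\subset\Sigma$ are nonempty. They decrease with
$T$, so they have a common point. Along the corresponding orbit
$\ell+1\le F\le\ell'-1$ for all times, and hence $\int_0^\infty|\nabla F|^2dT<\infty$.
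So $\nabla F\to0$ along a sequence of points of this orbit. These points eventually
lie in $\cN$, and they accumulate at a critical point of $F$.

\medskip\noindent
{\it Step 4: conclusion.} Let $\chi$ be a smooth compactly supported function of
$(s,\xi_1,\xi_2)$, equal to $1$ near $\cN$. Let $\cK\subset\cP$ be the product of
$\B^2\times SO(n)^2$ with a finite union of closed balls whose interiors cover the
support of $\chi$. Suppose that $\nabla(I-\Psi)$ is small on $\cK$. After subtracting
from $I$ a constant on each component of $\cK$, the function $\chi\,(I-\Psi)$ is
small in $C^1$. It is then a $C^1$ limit of functions $\Theta$ as above. Since $\cN$ is
compact, $\Psi+\chi\,(I-\Psi)$ has a critical point in $\cN$, and this is a critical
point of $I$.
\end{proof}

\end{document}
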